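# A linear Bayer–Stillman bound for multigraded generic initial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Busé, Checa and Tsigaridas used regularity to bound the bidegrees of a generic reverse lexicographic Gröbner basis of a bihomogeneous ideal. Their region is unbounded in one direction. We show that, for suitable weight orders, all degrees of a multigraded generic initial ideal are bounded linearly in the regularity. This holds for any number of blocks and in any characteristic, with constant at most $(4N)^N$ in $N$ variables. The change of order is necessary: every order that keeps the known sharp bound in one block can produce doubly exponential degrees in the other. For the reverse lexicographic order, we also show that Betti numbers and Hilbert functions of local cohomology do not determine these degrees, even approximately.

## 1. Introduction

Let $\mathbb F$ be an infinite field and let
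$$S=\mathbb F[x_{j,i}:1\le j\le r,\ 1\le i\le n_j],\qquad N=n_1+\dots+n_r .$$
Grade $S$ by $\deg x_{j,i}=\varepsilon_j$, the $j$-th unit vector of $\mathbb Z^r$. Vectors are compared coordinatewise, and $|t|=\sum_j t_j$. All monomial orders on $S$ satisfy $x_{j,1}\prec\dots\prec x_{j,n_j}$.

Let $I$ be a nonzero proper multihomogeneous ideal, and let $D=\dim S/I\le N-1$. Its generic initial ideal is $\operatorname{gin}(I)=\operatorname{in}(gI)$ for general $g\in\prod_j\mathrm{GL}_{n_j}$. We write $\operatorname{reg}I$ for the Castelnuovo–Mumford regularity in the total grading, and put
$$\rho_j(I)=\max\{b_j-i:\operatorname{Tor}_i^S(I,\mathbb F)_b\neq0\}.$$
When $r=2$ we call the blocks $x$ and $y$.

### 1.1 Known results

For $r=1$, in characteristic zero and for the reverse lexicographic (revlex) order, the largest degree of a minimal generator of $\operatorname{gin}(I)$ is $\operatorname{reg}I$. This is the theorem of Bayer and Stillman [BS1]. No other order always preserves regularity [L].

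For $r=2$, the known results concern characteristic zero and *block revlex*, the revlex order in which every $x$ is smaller than every $y$.

- Aramova, Crona and De Negri [ACD] and Römer [R] proved that the largest $x$-degree of a minimal generator of $\operatorname{gin}(I)$ is $\rho_x(I)$.
- Bender, Busé, Checa and Tsigaridas [BBCT] refined this. They define a region $\operatorname{xreg}(I)$ by the vanishing of $H^\bullet_{\mathfrak m_x}(I)$. They show that no minimal generator has bidegree $(a+1,b)$ with $a\ge1$ and $(a,b)\in\operatorname{xreg}(I)$, and that generators occur near the boundary.

Neither result bounds the $y$-degree. In [BBCT, §6] the authors ask for a tight bounding region in terms of local cohomology or Betti numbers, and for sharp regions with more blocks.

More recently, McGinnis [McG] proved lower bounds for $\operatorname{reg}I$ from the restrictions of $\operatorname{gin}(I)$ to the blocks. He also records that the equality $\operatorname{reg}\operatorname{gin}(I)=\operatorname{reg}I$ can fail for every order.

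To my knowledge, the only bounds on all generator degrees for arbitrary $I$ and $r\ge2$ are those valid for every order and all coordinates [D, HH, MR]. They have the form $(2\operatorname{reg}I)^{N2^{O(D)}}$.

### 1.2 New results

**Balanced orders.** Let $\gamma\in\mathbb R_{>0}^r$ and $\kappa\ge1$. Give $x_{j,i}$ a real weight $w_{j,i}$, put $w_{j,0}=0$, and assume
$$\gamma_j\le w_{j,i}-w_{j,i-1}\le\kappa\gamma_j\qquad(1\le i\le n_j).$$
A monomial order is *$(\gamma,\kappa)$-balanced* if it refines such a weight, that is, if $w(\mu)<w(\nu)$ implies $\mu\prec\nu$. The basic example is $w_{j,i}=i\gamma_j$, with $\kappa=1$ and ties broken by any monomial order. Every order refining positive weights that increase strictly within each block is balanced for some $\gamma$ and $\kappa$.

**Syzygy bounds.** Call $d\in\mathbb Z_{>0}^r$ a *syzygy bound* for $I$ if
$$\sum_{j\in E}(b_j-d_j-1)\le q-2\tag{1}$$
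whenever $q\ge1$, $\operatorname{Tor}_q^S(S/I,\mathbb F)_b\ne0$ and $\emptyset\neq E\subseteq\{1,\dots,r\}$. These inequalities are those of Bruce, Cranton Heller and Sayrafi [BCS].

**Borel type.** For $0\le k\le n=(n_1,\dots,n_r)$, put $P_k=(x_{j,i}:i>k_j)$. A monomial ideal has *Borel type* if each of its associated primes is some $P_k$. The ideal $\operatorname{gin}(I)$ is Borel-fixed, and hence has Borel type; see [ACD, §1] and [CDG, Lemma 2.1].

**Theorem A.** *Let $d$ be a syzygy bound for $I$ and let $\prec$ be $(\gamma,\kappa)$-balanced. Suppose that $\operatorname{in}(I)$ has Borel type, as it does in generic coordinates. Put $\theta=2\kappa(\kappa+1)$ and $\delta=\max_j\gamma_jd_j$. Then the multidegree $a$ of every minimal generator of $\operatorname{in}(I)$ satisfies*
$$\gamma_j(a_j-1)\le\kappa N(\theta N)^D\,\delta\qquad(1\le j\le r).$$

Let $\Delta_j$ be the largest degree in block $j$ of a minimal generator of $\operatorname{gin}(I)$.

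**Corollary.**

1. *For every order refining $w_{j,i}=i$,*
$$\frac{\operatorname{reg}I}{N}\le\max_j\Delta_j\le(4N)^{D+1}\operatorname{reg}I .$$
2. *For every order refining $w_{j,i}=i/(\rho_j(I)+N)$, and for all $j$ simultaneously,*
$$\frac{\rho_j(I)}{n_j}\le\Delta_j\le(4N)^{D+1}(\rho_j(I)+N).$$
3. *Suppose $d\in\mathbb Z^r_{>0}$ lies in the Maclagan–Smith regularity region [MS] of $I$. For every order refining $w_{j,i}=i/d_j$, the truncation $\operatorname{gin}(I)_{\ge d}$ is generated in multidegrees at most $(4N)^Nd$.*

So for one fixed order, regularity determines the largest Gröbner basis degree up to a factor depending only on $N$. The exponent $N2^{O(D)}$ in the earlier bounds becomes $1$. I know of no such bound for general weight orders even when $r=1$. I do not claim that the constant is optimal.

Theorem A uses a different order from [BBCT], and it loses a constant factor in the $x$-direction. The next theorem shows that neither change can be avoided.

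For Theorems B and C, let $\operatorname{char}\mathbb F=0$ and $S=\mathbb F[x_1,\dots,x_n,y_1,\dots,y_m]$ with $n\ge2$. Call an order *$x$-dominant* if $x_1\mu\prec x_2\nu$ for all monomials $\mu,\nu$ in $y$ of equal degree. Every revlex order with smallest variable $x_1$ is $x$-dominant, however the blocks are interleaved.

**Theorem B.**

1. *If an order satisfies $\Delta_x\le\rho_x(I)$ for all $I$, then it is $x$-dominant.*
2. *There is an absolute constant $c$ with the following property. For all $e\ge2$, $p\ge1$ and $m\ge cp$, there is an ideal $I$ with $\operatorname{reg}I\le cpe$ such that $\Delta_y\ge e^{2^{p-1}}/m$ for every $x$-dominant order.*

The last theorem gives a negative answer to the numerical form of the tightness question in [BBCT, §6].

**Theorem C.** *There is an absolute constant $c$ such that, for all $e\ge2$ and $p\ge1$, there are saturated bihomogeneous ideals $I,I'$, with $n=3$ and $m\le cp$, that have the following properties.*

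1. *They have the same bigraded Betti numbers, and regularity at most $cpe$.*
2. *The modules $H^q_{\mathfrak a}(S/I)$ and $H^q_{\mathfrak a}(S/I')$ have the same bigraded Hilbert function, for all $q$ and all $\mathfrak a\in\{\mathfrak m_x,\ \mathfrak m_y,\ \mathfrak m_x\cap\mathfrak m_y,\ \mathfrak m_x+\mathfrak m_y\}$.*
3. *For block revlex, $\operatorname{gin}(I')$ is generated in total degree at most $cpe$, while $\operatorname{gin}(I)$ has a minimal generator of bidegree $(1,b)$ with $b\ge e^{2^{p-1}}$.*

## 2. Proof of Theorem A

We bound the irreducible components of $\operatorname{in}(I)$ by induction on their height. In a suitable affine chart, a component gives a socle monomial. Lemma 5 lifts this monomial to a polynomial whose multiples by high powers of the variables are controlled by the components of smaller height. Lemma 4 uses regularity to cancel those powers.

### 2.1 Charts

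Adjoin to each block a variable $x_{j,0}$ of degree $\varepsilon_j$ and weight $0$, and call the resulting ring $R$. Extend $\prec$ by comparing the $S$-parts of monomials first, and then the new variables lexicographically. The extended order still refines $w$.

Through §2.5, $I$ denotes $IR$ and $B=\operatorname{in}(I)$. The extension changes neither the Betti numbers of $I$ nor the minimal generators of $B$.

Write $B$ as an irredundant intersection of irreducible monomial ideals, called its *components*. Each component has the form
$$Q=(z^{\alpha_z}: z\text{ a variable in }P_k)$$
for some $k$, called its *type*. Its *corner* is $u_Q=\prod_z z^{\alpha_z-1}$. A variable is *free* for $Q$ if no power of it lies in $Q$. A monomial lies outside $Q$ exactly when its part in the non-free variables divides $u_Q$.

For $0\le k\le n$ we use the following notation.

- $V_k=(x_{j,i}:i<k_j)$ and $M_k=R/(I+V_k)$.
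- $R_k=\mathbb F[x_{j,i}:i\ge k_j]\cong R/V_k$ and $T_k=\mathbb F[x_{j,i}:i>k_j]$.
- $\ell_j=x_{j,k_j}$.
- $\pi_k:R\to T_k$ sends $V_k$ to $0$, sends each $\ell_j$ to $1$, and fixes $T_k$.
- $J_k=\pi_k(I)$.
- $B_k\subseteq T_k$ is the intersection of the components of type $\ge k$. These components are generated by monomials of $T_k$.

The map $\pi_k$ is injective on each graded piece $(R_k)_t$. Give $T_k$ the positive weights
$$w_k(x_{j,i})=w_{j,i}-w_{j,k_j}\in[\gamma_j,\ \kappa\gamma_j(n_j-k_j)].$$
To compare two monomials of $T_k$, multiply them by monomials in the $\ell_j$ so that their multidegrees agree, and use $\prec$. This defines a monomial order on $T_k$ refining $w_k$. Initial ideals in $T_k$ refer to this order.

We write $t\gg0$ when all coordinates of $t$ are sufficiently large.

### 2.2 The initial ideal in a chart

**Lemma 1.** *For every $k$ and all $t\gg0$:*

(a) $\operatorname{in}(I+V_k)_t=(B+V_k)_t$;

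(b) *multiplication by each $\ell_j$ is injective on $(M_k)_t$;*

(c) $\operatorname{Tor}^R_q(R/I,R_k)_t=0$ *for all* $q\ge1$.

*Proof.* We first show that $\ell_j$ is injective on $(R/(B+V_k))_t$ for $t\gg0$. Let $\mu\in(R_k)_t$ be a monomial with $\ell_j\mu\in B$, and let $Q$ be a component of type $k'$. If $k'_j\ge k_j$, then $\ell_j$ is free for $Q$, so $\mu\in Q$. If $k_j'<k_j$, then $Q$ contains a power of every block-$j$ variable of $R_k$, so $\mu\in Q$ once $t_j$ is large. Hence $\mu\in B$.

It follows that (a) implies (b). Indeed, a nonzero element of $(M_k)_t$ has a representative $F$ with $\operatorname{in}(F)\notin B+V_k$. Then $\operatorname{in}(\ell_jF)\notin B+V_k$, so $\ell_jF\notin I+V_k$ by (a).

We prove (a) and (c) by induction on $|k|$. Both are clear for $k=0$. Suppose they hold for $k$, and let $k_j<n_j$. We have $V_{k+\varepsilon_j}=V_k+(\ell_j)$.

In large degrees, $M_k$ and $R/(B+V_k)$ have the same Hilbert function, and $\ell_j$ is injective on both. So their quotients by $\ell_j$ also have the same Hilbert function in large degrees. The inclusion $B+V_{k+\varepsilon_j}\subseteq\operatorname{in}(I+V_{k+\varepsilon_j})$ now gives (a) for $k+\varepsilon_j$.

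Statement (c) for $k+\varepsilon_j$ follows from (b) and (c) for $k$, by the long exact Tor sequence of
$$0\to R_k(-\varepsilon_j)\xrightarrow{\ \ell_j\ }R_k\to R_{k+\varepsilon_j}\to0.\qquad\square$$

**Lemma 2.** $\operatorname{in}(J_k)=B_k$.

*Proof.* Let $\mu\in B_k$ be a monomial. Every component whose type is not $\ge k$ contains a power of some $\ell_j$. Hence $\mu(\ell_1\cdots\ell_r)^s\in B$ for large $s$. Write this monomial as $\operatorname{in}(F)$ with $F\in I$ multihomogeneous. Then $\operatorname{in}(\pi_kF)=\mu$.

Conversely, let $0\ne f\in J_k$. Take a preimage in $I$ and multiply its multihomogeneous parts by monomials in the $\ell_j$. This gives $f=\pi_kF$ with $F\in I_t$ and $t\gg0$. Deleting the terms of $F$ that lie in $V_k$ gives $F'\in(I+V_k)\cap R_k$. By Lemma 1(a), $\operatorname{in}(F')\in B$. The $\ell_j$ are free for all components of type $\ge k$, so $\operatorname{in}(f)=\pi_k(\operatorname{in}F')\in B_k$. $\square$

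### 2.3 Regularity and cancellation

**Lemma 3.** *For every $k$ and every $t\ge d$, the map $(M_k)_t\to T_k/J_k$ induced by $\pi_k$ is injective.*

*Proof.* Put $\mathfrak b=\bigcap_j(x_{j,0},\dots,x_{j,n_j})$. Let $F\in R_t$ satisfy $\pi_kF\in J_k$. Homogenizing as in Lemma 2 shows that a monomial in the $\ell_j$ kills the class of $F$ in $M_k$. By Lemma 1(b), every monomial of multidegree $\gg0$ then kills this class. So it suffices to prove
$$H^0_{\mathfrak b}(M_k)_t=0.$$

Put $m_j=n_j-k_j$. By the Künneth formula on $\prod_j\mathbb P^{m_j}$, the group $H^q_{\mathfrak b}(R_k)_a$ can be nonzero only if there is a nonempty set $E$ with
$$q=1+\sum_{j\in E}m_j,\qquad a_j\le-m_j-1\quad(j\in E).$$
This remains true when some $m_j$ are zero.

Let $G_\bullet$ be the minimal free resolution of $R/I$, tensored with $R_k$. Suppose a summand $R_k(-b)$ of $G_q$ has $H^q_{\mathfrak b}(R_k(-b))_t\ne0$. Then $q\ge1$ and, for some nonempty $E$,
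$$\sum_{j\in E}(b_j-d_j-1)\ge\sum_{j\in E}(b_j-t_j-1)\ge q-1.$$
This contradicts (1). Hence $H^q_{\mathfrak b}(G_q)_t=0$ for all $q\ge0$.

We finish with the standard diagram chase of [GLP]. Let $Z_q$ and $C_q$ be the image and cokernel of $G_{q+1}\to G_q$. The surjection $C_{q+1}\to Z_q$ has kernel $H_{q+1}(G_\bullet)$, which is $\mathfrak b$-torsion by Lemma 1(c). Therefore
$$H^q_{\mathfrak b}(C_q)_t\hookrightarrow H^{q+1}_{\mathfrak b}(Z_q)_t\cong H^{q+1}_{\mathfrak b}(C_{q+1})_t\qquad(q\ge0).$$
Since $C_0=M_k$ and $C_q=0$ for large $q$, the claim follows. $\square$

Fix $k$ and let $h=|n-k|$ be the height of $P_k$. Let $W_\lambda\subseteq T_k$ be the span of the monomials of $w_k$-weight at most $\lambda$.

**Lemma 4.** *Let $\lambda\ge\delta$, $s\ge1$ and $f\in T_k$. Suppose that*
$$z^sf\in J_k+W_{\lambda+sw_k(z)}\quad\text{for every variable }z\text{ of }T_k.$$
*Then $f\in J_k+W_{\kappa h\lambda}$.*

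*Proof.* Choose $t\ge d$ and $F\in(R_k)_t$ with $\pi_kF\equiv f\pmod{J_k}$ and with $|t|$ minimal. We claim that $\gamma_jt_j\le\lambda$ whenever $k_j<n_j$.

Suppose instead that $k_j<n_j$ and $\gamma_jt_j>\lambda$. Then $t_j>d_j$, because $\lambda\ge\delta$. Let $z=x_{j,k_j+1}$, the lightest block-$j$ variable of $T_k$. Choose $f'\in W_{\lambda+sw_k(z)}$ congruent to $z^sf$ modulo $J_k$. Every monomial of $f'$ has block-$j$ degree at most
$$\frac{\lambda}{w_k(z)}+s\le\frac\lambda{\gamma_j}+s<t_j+s.$$
So there are a monomial $\mu$ in the $\ell_i$ with $i\ne j$, and a multihomogeneous $H\in R_k$, such that
$$\pi_k(\ell_jH)=f',\qquad\deg(\ell_jH)=\deg(z^s\mu F).$$
Lemma 3 gives
$$z^s\mu F-\ell_jH\in I+V_k .$$

Now apply $\pi_{k+\varepsilon_j}$. It sends $V_k$ and $\ell_j$ to $0$, and it sends $z$ and $\mu$ to $1$. Thus $\pi_{k+\varepsilon_j}F\in J_{k+\varepsilon_j}$. Lemma 3 for $k+\varepsilon_j$ gives $F\in I+V_k+(\ell_j)$.

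Hence $F\equiv\ell_jF'\pmod{I+V_k}$ for some $F'\in R_k$ of degree $t-\varepsilon_j\ge d$. Then $\pi_kF'\equiv f\pmod{J_k}$, which contradicts the minimality of $|t|$. This proves the claim.

Every monomial of $\pi_kF$ therefore has weight at most $\sum_jt_j\kappa\gamma_j(n_j-k_j)\le\kappa h\lambda$. $\square$

### 2.4 Lifting a socle monomial

The next lemma is a filtered version of the Čech computation of the first local cohomology of a monomial quotient; compare [T].

**Lemma 5.** *Let $\Lambda\ge0$ satisfy $w_k(u_Q)\le\Lambda$ for every component $Q$ of type $k'\ge k$ with $k'\ne k$. Let $u\in T_k$ be a monomial with $zu\in B_k$ for every variable $z$ of $T_k$. Then there are $s\ge1$ and $f\in T_k$ with $\operatorname{in}(f)=u$ and*
$$z^sf\in J_k+W_{2\Lambda+sw_k(z)}\quad\text{for every variable }z\text{ of }T_k.$$

*Proof.* In this proof, all variables belong to $T_k$ and all components have type $\ge k$. The bound $\Lambda$ applies to every component that has a free variable. Call a monomial *standard* if it lies outside $B_k=\operatorname{in}(J_k)$.

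Choose $s$ so large that, for all components $Q$ and all variables $z$,

- $sw_k(z)\ge w_k(u_Q)$, and
- $z^s\in Q$ unless $z$ is free for $Q$.

For $f$ with $\operatorname{in}(f)=u$, let $f_z$ be the normal form of $z^sf$ modulo $J_k$. If all $f_z$ vanish for some such $f$, we are done.

Otherwise, extend the order to Laurent monomials. Let $\mu(f)$ be the largest Laurent monomial occurring in any of the $z^{-s}f_z$. Since no $z^su$ is standard, $\mu(f)\prec u$. Since $\mu(f)\prod_zz^s$ is a monomial, we can choose $f$ with $\mu=\mu(f)$ minimal. The order refines $w_k$, so it suffices to show that $w_k(\mu)\le2\Lambda$.

Let $c_z$ be the coefficient of $\mu$ in $z^{-s}f_z$. Some $c_z$ is nonzero, and $c_z\ne0$ implies that $z^s\mu$ is a standard monomial. For any variables $z$ and $v$,
$$z^sv^s\mu\text{ is a standard monomial}\ \Longrightarrow\ c_z=c_v.\tag{2}$$
Indeed, $v^sf_z-z^sf_v$ lies in $J_k$. All its monomials are $\preceq z^sv^s\mu$, and the coefficient of $z^sv^s\mu$ in it is $c_z-c_v$.

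*Case 1: some variable $z$ has negative exponent in $\mu$.* Then $c_v=0$ for all $v\ne z$. So $c_z\neq0$, and $z^s\mu$ is a monomial outside some component $Q$. By (2), no $v\ne z$ is free for $Q$.

If $z$ is free for $Q$, the part of $\mu$ in the other variables divides $u_Q$. Then $w_k(\mu)\le w_k(u_Q)\le\Lambda$. If $z$ is not free for $Q$, then $z^s\mu$ divides $u_Q$. Then $w_k(\mu)\le w_k(u_Q)-sw_k(z)\le0$.

*Case 2: $\mu$ is a monomial.* Let $Z$ be the set of variables $z$ for which $z^s\mu$ is standard.

Suppose that $c_z$ has the same value $c$ for all $z\in Z$. Then $f-c\mu$ has initial monomial $u$, and each $(f-c\mu)_z$ involves only monomials $\prec z^s\mu$. For $z\in Z$ this holds by cancellation. For $z\notin Z$ it holds because $z^s\mu$ is not standard. This contradicts the choice of $f$.

So there are $z,z'\in Z$ with $c_z\ne c_{z'}$. Choose components $Q\not\ni z^s\mu$ and $Q'\not\ni z'^s\mu$. By the choice of $s$, the variable $z$ is free for $Q$, and $z'$ is free for $Q'$.

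If a variable $v$ were free for both $Q$ and $Q'$, then (2) would give $c_z=c_v=c_{z'}$. So every variable is non-free for $Q$ or for $Q'$. Since $\mu$ lies outside both ideals, it divides $u_Qu_{Q'}$. Hence $w_k(\mu)\le2\Lambda$. $\square$

### 2.5 The induction

Every component has height between $h_0=N-D$ and $N$. Put
$$L_h=\kappa N\delta\,(\theta N)^{h-h_0}.$$
We prove by induction on $h$ that every component $Q$ of type $k$ and height $h$ satisfies
$$w_k(u_Q)\le L_h.\tag{3}$$

**The corner is a socle monomial.** We have $u_Q\notin B_k$, and $zu_Q\in Q$ for every variable $z$ of $T_k$. Let $Q'\neq Q$ be a component of type $\ge k$. By irredundancy, some generator of $Q'$ lies outside $Q$. That generator divides $u_Q$, so $u_Q\in Q'$. Hence $zu_Q\in B_k$ for every variable $z$ of $T_k$.

**Choice of $\Lambda$.** If $h=h_0$, there is no component of type $k'\ge k$ with $k'\ne k$. We take $\Lambda=\delta/2$.

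If $h>h_0$, we take $\Lambda=(1+\kappa)L_{h-1}$. To check the hypothesis of Lemma 5, let $Q'$ have type $k'\ge k$ with $l=|k'-k|\ge1$. For $i>k'_j$,
$$w_k(x_{j,i})\le w_{k'}(x_{j,i})+\kappa l\gamma_j\le(1+\kappa l)\,w_{k'}(x_{j,i}).$$
By induction, and because $\theta N\ge1+\kappa$,
$$w_k(u_{Q'})\le(1+\kappa)^lL_{h-l}\le(1+\kappa)L_{h-1}=\Lambda .$$

In both cases $2\Lambda\ge\delta$ and $2\kappa N\Lambda=L_h$.

**Proof of (3).** Apply Lemma 5 to $u_Q$, and then Lemma 4 with $\lambda=2\Lambda$. We obtain $f$ with $\operatorname{in}(f)=u_Q$, and $f'\in W_{L_h}$ with $f-f'\in J_k$. If $w_k(u_Q)>L_h$, then $u_Q=\operatorname{in}(f-f')\in B_k$ by Lemma 2, which is false. This proves (3).

**From corners to generators.** Let $\mu$ be a minimal generator of $B$ of multidegree $a$, and suppose $a_j\ge1$. Let $z=x_{j,i}$ be the block-$j$ variable of smallest index that divides $\mu$. Choose a component $Q$, of type $k$, with $\mu/z\notin Q$.

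Since $\mu\in Q$, the variable $z$ is not free for $Q$, so $i>k_j$. Thus no block-$j$ variable of $\mu$ is free for $Q$, and the block-$j$ part of $\mu/z$ divides $u_Q$. Therefore
$$\gamma_j(a_j-1)\le w_k(u_Q)\le L_N=\kappa N(\theta N)^D\delta .$$
This proves Theorem A. $\square$

### 2.6 Proof of the Corollary

In all three parts $\kappa=1$ and $\gamma_jd_j$ will be independent of $j$. Theorem A, applied to $gI$ for general $g$, then gives
$$a_j\le1+N(4N)^Dd_j\le(4N)^{D+1}d_j.$$
It remains to supply the syzygy bounds.

For part 1, take $d_j=\operatorname{reg}I$. Since $|b|\le\operatorname{reg}I+q-1$, inequality (1) holds.

For part 2, take $d_j=\rho_j(I)+N$. Then $b_j\le d_j$, so the left side of (1) is at most $-1$.

For part 3, we use [BCS, Theorem A]. It says that if $I$ is $d$-regular, then $I_{\ge d}$ is generated in degree $d$, and for $i\ge1$ the degree $b$ of every minimal $i$-th syzygy satisfies
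$$\sum_j\max(b_j-d_j-1,0)\le i-1.$$
Thus $d$ is a syzygy bound for the ideal $I_{\ge d}$. Apply Theorem A to this ideal, using $\operatorname{gin}(I_{\ge d})=\operatorname{gin}(I)_{\ge d}$ and $\dim S/I_{\ge d}\le N-1$.

For the lower bounds, the multigraded Betti numbers of $I$ are at most those of $\operatorname{gin}(I)$. By the Taylor resolution, the latter occur only in degrees $b$ with $b_j\le n_j\Delta_j$. $\square$

## 3. Proofs of Theorems B and C

Put $A=\mathbb F[y_1,\dots,y_m]$. For a bigraded module $M$, write $M_{(*,b)}$ for its part of $y$-degree $b$, and $M_{(a,*)}$ for its part of $x$-degree $a$.

### 3.1 Proof of Theorem B(1)

Fix $b\ge1$ and put $l=\dim A_b$. Choose a set $X$ of $l$ general points of $\mathbb P^{n-1}\times\mathbb P^{m-1}$. Then:

- evaluation on $X$ gives an isomorphism $A_b\cong\mathbb F^l$;
- the $l$ smallest monomials of bidegree $(1,b)$ are linearly independent on $X$.

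Let $I=I_X\cap\mathfrak m_y^b$. Both conditions persist under a general change of coordinates, so we may assume $\operatorname{in}(I)=\operatorname{gin}(I)$.

For $b'\ge b$ there is an exact sequence of $\mathbb F[x]$-modules
$$0\to I_{(*,b')}\to\mathbb F[x]\otimes A_{b'}\to\bigoplus_{\xi\in X}\mathbb F[x]/\mathfrak p_\xi\to0,$$
where $\mathfrak p_\xi$ is the linear ideal of the first projection of $\xi$. For $b'<b$ we have $I_{(*,b')}=0$. So $\operatorname{Tor}^{\mathbb F[x]}_q(I,\mathbb F)$ lives in $x$-degrees at most $q+1$. The spectral sequence
$$\operatorname{Tor}^A_i(\operatorname{Tor}_q^{\mathbb F[x]}(I,\mathbb F),\mathbb F)\Rightarrow\operatorname{Tor}^S_{i+q}(I,\mathbb F)$$
gives $\rho_x(I)\le1$.

By hypothesis, $\operatorname{in}(I)$ is generated in $x$-degrees at most $1$. Since $I_{(0,b)}=0$, it follows that
$$\operatorname{in}(I)_{(*,b)}=\bigoplus_\mu E_\mu\,\mu,$$
where $\mu$ runs over the $l$ monomials of $A_b$ and each $E_\mu\subset\mathbb F[x]$ is generated by variables. The quotient has dimension $l$ in every $x$-degree. Hence each $E_\mu$ omits at most one variable, and then exactly one.

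So the standard monomials of bidegree $(1,b)$ include exactly one multiple of each $\mu$. By the second condition on $X$, they are the $l$ smallest monomials of that bidegree. They must therefore be the monomials $x_1\mu$. Thus $x_1\mu\prec x_2\nu$ for all monomials $\mu,\nu\in A_b$. $\square$

### 3.2 Complete intersections with a complicated sum

We use the following result of Mayr and Meyer [MM], in the homogeneous form due to Bayer and Stillman [BS2].

> There is an absolute constant $c_0$ such that, for all $e\ge2$ and $p\ge1$, there is a homogeneous ideal $K=(f_1,\dots,f_s)$ in at most $c_0p$ variables, with $s\le c_0p$, with $e_i=\deg f_i\le c_0e$, and with $\operatorname{reg}K\ge e^{2^{p-1}}$.

Let the variables of $A$ include those of $K$ and further variables $v_1,\dots,v_s,v_1',\dots,v_s'$. Following a folklore construction, put
$$J_1=(v_1,\dots,v_s),\qquad J_1'=(v'_1,\dots,v'_s),\qquad J_2=(v_i^{e_i}-f_i:1\le i\le s).$$
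Let $\sigma=\sum_i(e_i-1)\le c_0^2pe$. The ideals $J_2$ and $J_1'+J_2$ are complete intersections of regularity $\sigma+1$. The Mayer–Vietoris sequence then gives $\operatorname{reg}(J_1'\cap J_2)\le\sigma+2$. On the other hand,
$$J_1+J_2=J_1+KA,\qquad\operatorname{reg}(J_1+J_2)=\operatorname{reg}K.$$

For $i=1,2$, let $U_i=x_i\,(A/J_i)[x_i]$, viewed as an $S$-module killed by the other $x$-variables. Then $\operatorname{reg}U_i\le\sigma+1$.

### 3.3 Proof of Theorem B(2)

Put
$$I=(x_1x_2,x_3,\dots,x_n)+x_1J_1S+x_2J_2S.$$
The exact sequence $0\to U_1\oplus U_2\to S/I\to A\to0$ gives $\operatorname{reg}I\le\sigma+2$.

Let $g$ be general. The linear form $g^{-1}x_1$ has nonzero coefficients $\lambda_1,\lambda_2$ at $x_1,x_2$. So, up to a linear change of the $y$-variables,
$$\frac{S_{(1,*)}}{(gI)_{(1,*)}+Ax_1}\cong\frac{A/J_1\oplus A/J_2}{A\cdot(\lambda_1,\lambda_2)}\cong A/(J_1+J_2).$$

Write $\operatorname{gin}(I)_{(1,*)}=\bigoplus_iC_ix_i$ with monomial ideals $C_i\subseteq A$. For an $x$-dominant order, the monomials of $Ax_1$ are smaller than all other monomials of the same bidegree. So the initial module of $(gI)_{(1,*)}+Ax_1$ is $Ax_1\oplus\bigoplus_{i\ge2}C_ix_i$.

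Regularity cannot decrease on passing to an initial module. Hence some nonzero proper $C_i$ has $\operatorname{reg}C_i\ge\operatorname{reg}K$. By the Taylor resolution, $C_i$ has a minimal generator $\mu$ of degree at least $(\operatorname{reg}K)/m$. Since $I_{(0,*)}=0$, the monomial $x_i\mu$ is a minimal generator of $\operatorname{gin}(I)$. $\square$

### 3.4 Proof of Theorem C

Take $n=3$ and $m\le3c_0p$. Put $I_0=(x_1x_2,x_1x_3,x_2x_3)$ and
$$I=I_0+x_1J_1S+x_2J_2S=(x_1,x_2)\cap(x_2,x_3,J_1)\cap(x_1,x_3,J_2).$$
Define $I'$ in the same way, with $J_1'$ in place of $J_1$. The three ideals on the right are complete intersections, and none of their associated primes contains $\mathfrak m_x$ or $\mathfrak m_y$. So $I$ and $I'$ are saturated.

There is an exact sequence
$$0\to U_1\oplus U_2\to S/I\to A[x_3]\to0.\tag{4}$$
It gives $\operatorname{reg}I\le\sigma+2$, and the same holds for $I'$.

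**Betti numbers.** We have $I/I_0=x_1J_1[x_1]\oplus x_2J_2[x_2]$. The Tor modules of $I/I_0$ lie in positive $y$-degrees, while those of $S/I_0$ lie in $y$-degree $0$. Hence
$$\operatorname{Tor}_q(S/I,\mathbb F)\cong\operatorname{Tor}_q(S/I_0,\mathbb F)\oplus\operatorname{Tor}_{q-1}(I/I_0,\mathbb F).$$
Replacing $J_1$ by $J_1'$ changes one summand of $I/I_0$ by a permutation of the $y$-variables. This proves part 1.

**Local cohomology.** We claim that all connecting maps in the $H_{\mathfrak a}$-sequence of (4) vanish. For $\mathfrak a=\mathfrak m_y$ this holds because (4) splits over $A$. For the other three choices of $\mathfrak a$, the Čech complex shows that $x_3$ acts surjectively on every $H^q_{\mathfrak a}(A[x_3])$. Since $x_3$ kills $U_1\oplus U_2$, the connecting maps are again zero.

So the Hilbert function of $H^q_{\mathfrak a}(S/I)$ is the sum of the corresponding functions for $U_1$, $U_2$ and $A[x_3]$. None of them changes when $J_1$ is replaced by $J_1'$. This proves part 2.

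**The generic initial ideals.** We claim that, for block revlex,
$$\operatorname{gin}(I)=(x_2,x_3)^2+x_2\operatorname{gin}(J_1\cap J_2)S+x_3\operatorname{gin}(J_1+J_2)S.\tag{5}$$

The ideal $I_0$ is Cohen–Macaulay of height two and is generated by three quadrics, so $\operatorname{gin}(I_0)=(x_2,x_3)^2$.

For general $g$, scale $gx_1$ and $gx_2$ to linear forms $h_1,h_2$ with $x_3$-coefficient $1$. Then $\operatorname{in}(h_1-h_2)=x_2$. Within a bidegree, block revlex compares the $x$-parts first. So for forms $a_i\in gJ_i$ of equal degree with $a_1+a_2\ne0$, and for a nonzero form $a\in g(J_1\cap J_2)$,
$$\operatorname{in}(h_1a_1+h_2a_2)=x_3\operatorname{in}(a_1+a_2),\qquad\operatorname{in}((h_1-h_2)a)=x_2\operatorname{in}(a).$$
This proves the inclusion $\supseteq$ in (5).

Now compare the quotients of $S$ by $I$ and by the right side of (5). In $x$-degree $0$ both equal $A$. In each positive $x$-degree they are
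$$A\oplus A/J_1\oplus A/J_2\quad\text{and}\quad A\oplus A/\operatorname{gin}(J_1\cap J_2)\oplus A/\operatorname{gin}(J_1+J_2).$$
These have the same Hilbert function, so (5) holds. The same formula holds for $I'$ with $J_1'$ in place of $J_1$.

By (5) and the Bayer–Stillman theorem, $\operatorname{gin}(I)$ has a minimal generator of bidegree $(1,\operatorname{reg}K)$, while $\operatorname{gin}(I')$ is generated in total degree at most $\sigma+3$. This proves part 3. $\square$
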